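\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[margin=3.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
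\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Real tropical bases and the fundamental theorem]{Real tropical bases and the fundamental theorem for semialgebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P10, secondary 14T10, 14T20, 14E15}

\begin{abstract}
Let $K$ be a real closed field with a compatible non-archimedean absolute value. Jell, Scheiderer and Yu showed that the real tropicalization of a semialgebraic subset of $K^n$ is cut out, in each orthant separately, by finitely many tropicalized inequalities. We show that one inequality suffices on an open orthant, and that $n$ is the optimal number for closed subsets of a closed orthant. We then remove the splitting into orthants. Every embedding of an affine $K$-variety can be enlarged to one in which the real tropicalization is cut out by tropicalizing finitely many equations of the variety. As a consequence, a semialgebraic set satisfies the fundamental theorem in all orthants at once, for a cofinal system of embeddings, if and only if it is basic closed. Enlarging the embedding is necessary already for basic closed subsets of the plane.
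\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed subvariety of affine space over an algebraically closed non-archimedean field. By the fundamental theorem of tropical geometry, the tropicalization of $X$ is the common zero set of the tropicalized equations of $X$. Finitely many equations are enough, and they form what is called a tropical basis \cite[\S2.6 and \S3.2]{MS}.

Now let $K$ be a real closed field with a non-archimedean absolute value that is compatible with the order. The real tropicalization $\Trop_r(S)\subset\R^n$ of a semialgebraic set $S\subset K^n$ records the signs and the absolute values of the coordinates of its points. Jell, Scheiderer and Yu prove a fundamental theorem in this setting \cite[Theorem~6.9]{JSY}. Write $S^\sigma$ and $\R^\sigma$ for the parts of $S$ and $\R^n$ with sign vector $\sigma\in\{-1,0,1\}^n$. Their theorem gives
\begin{equation}\label{eq:JSY}
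\Trop_r(S)=\bigcup_{\sigma}\Bigl(\R^\sigma\cap\bigcap_{f\ge0\text{ on }S^\sigma}\{\trop_r(f)\ge0\}\Bigr),
\end{equation}
where each intersection can be replaced by a finite one. They show by an example that the orthants have to be treated separately \cite[Remark~6.11]{JSY}. They also identify the real analytification $S_r^{\mathrm{an}}$ with the inverse limit of the real tropicalizations of $S$ in all embeddings.

In this paper we strengthen \eqref{eq:JSY} in the following ways.
\begin{enumerate}
\item
For every $S$ and every $\sigma$, \emph{one} inequality suffices (Theorem~\ref{thm:one}). For closed subsets of a closed orthant, $n$ inequalities suffice, and this is optimal (Theorem~\ref{thm:closed}).
\item
After adding finitely many coordinates, the classical theorem holds over $K$. That is, every embedding of an affine $K$-variety $X$ can be enlarged to an embedding $X\subset\A^N$ with
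\[
\Trop_r(X(K))=\bigcap_{q\in I(X)}\{\trop_r(q)=0\}\quad\text{in all of }\R^N,
\]
and finitely many $q$ suffice. For a semialgebraic subset of $X(K)$ one only has to add its defining sign conditions (Theorem~\ref{thm:fund}). This is our main result.
\item
A semialgebraic set satisfies \eqref{eq:JSY} with finitely many inequalities and without the splitting into orthants, for a cofinal system of embeddings, if and only if it is basic closed (Corollary~\ref{cor:basic}).
\end{enumerate}
There is no hypothesis on the singularities of $X$, on the value group or on the residue field. The additional coordinates cannot be avoided. In a fixed embedding, the statement without orthants fails for a basic closed set in $K^2$ and for an algebraic set in $K^3$, even if all valid inequalities are used (Examples~\ref{ex:plane} and~\ref{ex:surface}). We do not bound the number of additional coordinates.

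Let us describe the earlier work. The polyhedral structure of $\Trop_r(S)$ is due to Alessandrini \cite{Ale} and to Allamigeon, Gaubert and Skomra \cite{AGS}. Baldi and Telek \cite{BT} extend \eqref{eq:JSY} to polynomially bounded o-minimal structures and add a description by initial degenerations. They too work in one orthant, with an unspecified finite number of inequalities. Real tropical bases, consisting of equations, were studied by Tabera over the real Puiseux series \cite[\S3]{Tab}. He constructs them for linear ideals, for zero-dimensional real radical ideals and for patchworked hypersurfaces, and he finds a real radical ideal that has none. Statement (2) says that every such failure disappears in a larger embedding.

We collect the results that we quote in \S\ref{sec:background}, and we prove (1) in \S\ref{sec:orthant}. In \S\ref{sec:adapted} we introduce \emph{adapted} families of functions, a notion that does not involve the absolute value, and we show that they are cofinal. The construction adds general very ample divisors to a normal crossings boundary. This idea comes from the proof by Luxton and Qu that varieties have sch\"on open subsets \cite{LQ}. Here we must treat the whole variety, and over an arbitrary real closed field. For that we use the relative desingularization theorem from the preprint \cite{ATW} of Abramovich, Temkin and W{\l}odarczyk. In \S\ref{sec:fund} we show that adapted families have real tropical bases, and we deduce (2) and (3).

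\section{Background}\label{sec:background}

Throughout, $K$ is a real closed field with a non-archimedean absolute value such that $0\le a\le b$ implies $|a|\le|b|$. The absolute value may be trivial. We fix a real closed extension $M$ of $K$ with such an absolute value, extending that of $K$ and satisfying $|M|=\R_{\ge0}$. Put $|a|^{\sgn}=\sgn(a)|a|$, and let $\trop_r\colon M^n\to\R^n$ apply this map to each coordinate. For a semialgebraic set $S\subset K^n$ with base change $S_M$ we have
\[
\Trop_r(S)=\trop_r(S_M).
\]
This set is independent of $M$ and is the image of $S_r^{\mathrm{an}}$ \cite[Theorem~6.9]{JSY}. The following facts are in \cite[\S\S3--4]{AGS} and in \cite[Theorem~6.9 and its proof]{JSY}.

\begin{thm}\label{thm:poly}
If $S\subset K_{>0}^n$ is semialgebraic, then $\log\Trop_r(S)$ is a finite union of polyhedra, each given by finitely many inequalities $\alpha\cdot w+\log|c|\ge0$ with $\alpha\in\Z^n$ and $c\in K_{>0}$. If $S\subset K^n$ is closed and semialgebraic, then $\Trop_r(S)$ is closed in $\R^n$.
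\end{thm}

Let $f\in K[x_1,\dots,x_n]$ and $z\in\R^n$. The \emph{value} at $z$ of a term $cx^\alpha$ is $|c|^{\sgn}z^\alpha$. Let $\|f\|_z$ be the largest modulus of the values of the terms of $f$, with $\|0\|_z=0$. The terms attaining it are \emph{dominant} at $z$. We write $\trop_r(f)(z)>0$ if $\|f\|_z>0$ and all dominant terms have positive value, and $\trop_r(f)(z)<0$ if this holds for $-f$. The set $\{\trop_r(f)\ge0\}$ is the complement of $\{\trop_r(f)<0\}$, and
\[
\{\trop_r(f)=0\}=\{\trop_r(f)\ge0\}\cap\{\trop_r(-f)\ge0\}.
\]
These are the sets defined through the real tropical hyperfield in \cite[\S5.2]{JSY}.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] For fixed $z$, the polynomials $f$ with $\trop_r(f)(z)>0$ are closed under addition and multiplication.
\item[(b)] If $a\in M^n$ and $\trop_r(f)(\trop_r(a))>0$, then $f(a)>0$. In particular, $f\ge0$ on $S$ implies $\Trop_r(S)\subset\{\trop_r(f)\ge0\}$.
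\item[(c)] The set $\{\trop_r(f)>0\}$ is open.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a finite sum in $M$ whose summands of largest absolute value all have the same sign. By compatibility, the sum has this sign and this absolute value. Applying this to the coefficients of a sum or product gives (a), and applying it to $f(a)$ gives (b). Part (c) holds because the values of the terms are continuous in $z$.
\end{proof}

By an \emph{affine variety} over $K$ we mean $X=\Spec(A)$ for a reduced finitely generated $K$-algebra $A$. It need not be irreducible. A subset of $X(K)$ is \emph{basic closed} if it is given by $g_1\ge0,\dots,g_k\ge0$ with $g_i\in A$. A family $\scrF=(f_1,\dots,f_N)$ in $A$ defines a map $X(K)\to K^N$, and for semialgebraic $S\subset X(K)$ we put $\Trop_{r,\scrF}(S)=\Trop_r(\scrF(S))$. We write $\fa_\scrF$ for the kernel of $K[T_1,\dots,T_N]\to A$, $T_j\mapsto f_j$.

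A \emph{place} $\lambda\colon L\to\C\cup\{\infty\}$ of a field $L$ is a ring homomorphism from a valuation ring of $L$ to $\C$ whose kernel is the maximal ideal, extended by $\infty$ to the rest of $L$. Every ordered field has the \emph{standard part} place $\st$, with values in $\R\cup\{\infty\}$. Its valuation ring is the convex hull of $\Z$, and its valuation is called the \emph{natural valuation}. We write valuations additively. The natural valuation of $K$ may have any rank, and it may be finer than the given absolute value. Fourier--Motzkin elimination gives the following.

\begin{lem}\label{lem:FM}
Consider a finite system of linear equations and strict inequalities with integer coefficients and with constant terms in an ordered abelian group $\Delta$. If it has a solution in some ordered abelian group containing $\Delta$, then it has one in every nonzero divisible ordered abelian group containing $\Delta$.
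\end{lem}

Finally, we state the special case of \cite[Theorems~1.2.12 and~1.2.14]{ATW} that we need. It is used only in Proposition~\ref{prop:model}. We abbreviate ``simple normal crossings'' to snc.

\begin{thm}[Relative Desingularization]\label{thm:ATW}
Let $Y_0\to B_0$ be a dominant morphism of smooth projective integral $\Q$-schemes. Give $Y_0$ the logarithmic structure of an snc divisor and $B_0$ the trivial one. Then there are a blow-up $B'\to B_0$, a logarithmically regular structure on $B'$, and a blow-up $Y'$ of the saturated base change $Y_0\times_{B_0}B'$, such that $Y'\to B'$ is logarithmically smooth. The center of the second blow-up is disjoint from the locus where $Y_0\times_{B_0}B'\to B'$ is logarithmically smooth, and this locus is left unchanged.
\end{thm}

\section{Inequalities on an Orthant}\label{sec:orthant}

\subsection{Open Orthants}

\begin{thm}\label{thm:one}
Let $S\subset K^n$ be semialgebraic and let $\sigma\in\{-1,0,1\}^n$. There is a polynomial $f$ over $K$, in the variables $x_j$ with $\sigma_j\ne0$, such that $f>0$ on $S^\sigma$ and
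\[
\Trop_r(S)\cap\R^\sigma=\{\trop_r(f)\ge0\}\cap\R^\sigma .
\]
\end{thm}

The proof of \eqref{eq:JSY} in \cite{JSY} uses one inequality for each face of a hyperplane arrangement that has to be excluded. We use one term for each face instead. The rescaling in the last step is the argument of \cite[Lemma~6.8]{JSY}.

\begin{proof}
After dropping coordinates and changing signs we may assume that $\sigma=(1,\dots,1)$ and $S\subset K^n_{>0}$. If $S$ is empty we take $f=-1$, so assume that it is not. Let $\Pi=\log\Trop_r(S)$, and let $\ell_i(w)=\alpha_i\cdot w+\log|c_i|$ be the finitely many affine functions that occur in a description of $\Pi$ as in Theorem~\ref{thm:poly}. A \emph{face} is a nonempty set of the form
\[
C=\{w\in\R^n:\sgn\ell_i(w)=\epsilon_i\text{ for all }i\},\qquad \epsilon_i\in\{-1,0,1\}.
\]
If a face meets $\Pi$, then its closure lies in $\Pi$. To the face $C$ we attach
\[
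m_C=\prod_i(c_ix^{\alpha_i})^{\epsilon_i}\quad\text{and}\quad \ell_C=\sum_i\epsilon_i\ell_i .
\]
The Laurent term $m_C$ has value $\exp\ell_C(w)$ at $\exp(w)$. Let $\phi=\sum_i|\ell_i|$. Then $\ell_C\le\phi$, with equality exactly on the closure of $C$. If $\ell_C-\ell_{C'}$ is constant, it follows that $\ell_C=\ell_{C'}$ and then that $C=C'$. So the terms $m_C$ have pairwise distinct exponents. Put
\[
P=\sum_{C\subset\Pi}m_C,\qquad Q=\sum_{C\not\subset\Pi}m_C .
\]
Let $z=\exp(w)$. If $w\in\Pi$, the face containing $w$ shows that $\|P\|_z=e^{\phi(w)}\ge\|Q\|_z$. If $w\notin\Pi$, then $w$ is not in the closure of any face contained in $\Pi$, so $\|P\|_z<e^{\phi(w)}=\|Q\|_z$.

Since $P$ and $Q$ have positive coefficients, we get $|Q(a)/P(a)|\le1$ for all $a\in S_M$. Thus $Q/P$ is bounded on $S_M$, and by transfer it is bounded on $S$. Its image is a semialgebraic subset of $K$, so it has a supremum $c_0\in K_{\ge0}$. Either $c_0=0$ or some value exceeds $c_0/2$, hence $|c_0|\le1$. So $c=1+c_0$ satisfies $|c|=1$, and $cP-Q>0$ on $S$. Let $f$ be $cP-Q$ times a monomial that clears the denominators. No exponent occurs in both $P$ and $Q$, so $\trop_r(f)(z)<0$ if and only if $\|P\|_z<\|Q\|_z$, that is, if and only if $z\notin\Trop_r(S)$.
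\end{proof}

\subsection{Closed Orthants}

A closed orthant consists of $2^n$ open ones. Their inequalities can be merged by means of the \L ojasiewicz inequality, which plays a similar role in the Br\"ocker--Scheiderer theorem.

\begin{thm}\label{thm:closed}
Let $n\ge1$ and let $S\subset K^n_{\ge0}$ be closed and semialgebraic. There are polynomials $g_1,\dots,g_n$, nonnegative on $S$, such that
\[
\Trop_r(S)=\R^n_{\ge0}\cap\bigcap_{k=1}^n\{\trop_r(g_k)\ge0\}.
\]
For every $n$ there is a finite set $S$ for which $n-1$ polynomials do not suffice.
\end{thm}

\begin{proof}
For $J\subset\{1,\dots,n\}$ let $x_J=\prod_{j\in J}x_j$, let $K^J$ be the corresponding coordinate subspace, and let $f_J$ be the polynomial of Theorem~\ref{thm:one} for the orthant $K^J_{>0}$. For $1\le k\le n$ put
\[
p_k=\sum_{|J|=k}x_Jf_J,\qquad q_k=\sum_{|J|=k+1}x_J .
\]
For $|J|=k$, the restriction of $p_k$ to $K^J$ is $x_Jf_J$. If $0\notin S$, we change $p_1$ as follows. The closed set $\Trop_r(S)$ misses a neighborhood of $0$, so the term of lowest degree in $f_{\{j\}}$ has a negative coefficient. Dividing by the negative of this term, we may assume $f_{\{j\}}(0)=-1$. We then take $p_1=n-1+\sum_jf_{\{j\}}$, which restricts to $f_{\{j\}}$ on the $j$-th axis.

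In all cases $p_k\ge0$ on $S\cap\{q_k=0\}$. So on the closed set $S'=S\cap\{p_k\le0\}$, every zero of $q_k$ is a zero of $p_k$. By \cite[Theorem~2.6.6]{BCR} we have $p_k^\nu=hq_k$ on $S'$ for a continuous semialgebraic function $h$ and an integer $\nu$, which we can take to be odd. By \cite[Proposition~2.6.2]{BCR}, $-h\le c(1+\sum_jx_j^2)^\mu$ for some $c\in K_{>0}$ and $\mu\in\N$. Hence
\[
g_k=p_k^\nu+c\Bigl(1+\sum_jx_j^2\Bigr)^\mu q_k
\]
is nonnegative on $S$. Let $z\in\R^n_{\ge0}\setminus\Trop_r(S)$ have support $J$, with $|J|=k\ge1$. The terms of $g_k$ with nonzero value at $z$ are those of $(p_k|_{K^J})^\nu$. Thus $\trop_r(g_k)(z)<0$ by Lemma~\ref{lem:basic}(a). If $0\notin\Trop_r(S)$, then $g_1(0)=-1$ excludes the origin. Together with Lemma~\ref{lem:basic}(b), this proves the first assertion.

For the second, let $S=\{e_1+\dots+e_k:0\le k\le n-1\}$, and suppose that finitely many polynomials describe $\Trop_r(S)$ in $\R^n_{\ge0}$. Fix $1\le k\le n$ and put $z_\varepsilon=e_1+\dots+e_{k-1}+\varepsilon e_k$. One of the polynomials, say $g$, satisfies $\trop_r(g)(z_\varepsilon)<0$ for arbitrarily small $\varepsilon>0$. So $g$ has a term in $K[x_1,\dots,x_k]$. If it had a term in $K[x_1,\dots,x_{k-1}]$, then for small $\varepsilon$ its dominant terms at $z_\varepsilon$ would be those at $z_0$. This would give $\trop_r(g)(z_0)<0$, although $z_0\in\Trop_r(S)$. Therefore $g$ determines $k$, and there are at least $n$ polynomials.
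\end{proof}

\section{Adapted Families}\label{sec:adapted}

The absolute value of $K$ is not used in this section. Let $X=\Spec(A)$ be an affine $K$-variety and let $\scrF=(f_1,\dots,f_N)$ be a family in $A$. We write $K(p)$ for the residue field of a point $p\in X$.

\begin{dfn}\label{dfn:adapted}
Let $\sigma\in\{-1,0,1\}^N$. A \emph{$\sigma$-term} is an expression
\[
m=c\prod_{j:\,\sigma_j\ne0}(\sigma_jT_j)^{\alpha_j},\qquad c\in K_{>0},\ \alpha_j\in\Z .
\]
A \emph{$\sigma$-place} is a pair $(p,\lambda)$, where $p\in X$ and $\lambda\colon K(p)\to\C\cup\{\infty\}$ is a place, such that
\begin{enumerate}
\item $f_j(p)=0$ if and only if $\sigma_j=0$;
\item $\lambda(m(\scrF))\in[0,\infty]$ for every $\sigma$-term $m$.
\end{enumerate}
The family $\scrF$ is \emph{adapted} to $X$ if the following holds for every $\sigma$ and every $\sigma$-place $(p,\lambda)$. Given finitely many $\sigma$-terms $m_k$ (possibly none) with $\lambda(m_k(\scrF))=0$, there is a point $a\in X(K)$ with $\sgn\scrF(a)=\sigma$ and $m_k(\scrF(a))<1$ for all $k$.
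\end{dfn}

One can think of a $\sigma$-place as a complex point of $X$ whose coordinates have almost the arguments prescribed by $\sigma$. In an adapted family, every such point can be imitated by a real one.

\begin{rem}\label{rem:st}
A $\sigma$-place restricts to $\st$ on $K$. Indeed, let $c\in K_{>0}$ and $r\in\Q_{>0}$. If $c>r$, then $\lambda(c-r)\in[0,\infty]$ gives $\lambda(c)\ge r$. If $c<r$, then $\lambda(r/c-1)\in[0,\infty]$ gives $\lambda(c)\le r$.
\end{rem}

\begin{thm}\label{thm:adapted}
Every finite family in $A$ can be extended to a finite family that is adapted to $X$.
\end{thm}

We first construct suitable models, then treat smooth varieties, and then prove the theorem by induction on the dimension.

\subsection{Models}

\begin{prop}\label{prop:model}
Let $K_0$ be a finitely generated field of characteristic zero, and let $U_0$ be a smooth irreducible affine $K_0$-variety. Let finitely many invertible functions $u_i$ and regular functions $\varphi_j$ on $U_0$ be given. Then there are a dominant morphism $\pi\colon Y\to B$ of smooth projective integral $\Q$-schemes and snc divisors $D\subset Y$ and $E\subset B$, with $\pi^{-1}(E)\subset D$, such that
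\begin{enumerate}
\item the function field of $B$ is $K_0$, and the generic fiber of $Y\setminus D\to B$ is $U_0$;
\item the map of vector bundles $\pi^*\Omega_B(\log E)\to\Omega_Y(\log D)$ is injective on every fiber;
\item on $Y\setminus D$ the $u_i$ are invertible and the $\varphi_j$ are regular, and each $\varphi_j$ defines a morphism $Y\to\PP^1$;
\item some ample divisor on $Y$, not necessarily effective, is supported on $D$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $B_0$ be a smooth projective model of $K_0$. Spread $U_0$ out to a smooth irreducible affine $\Q$-variety $Y^\circ$ over $B_0$ on which the $u_i$ are invertible and the $\varphi_j$ are regular. Start with a projective closure of $Y^\circ$ and blow up centers outside $Y^\circ$. By Hironaka's theorem we obtain a smooth projective $Y_0$ such that $D_0=Y_0\setminus Y^\circ$ is snc, and such that the map to $B_0$ and the maps $\varphi_j$ to $\PP^1$ extend to $Y_0$. A suitable combination of the hyperplane at infinity and the exceptional divisors is an ample divisor $L_0$ supported on $D_0$.

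Let $Y'\to B'$ be given by Theorem~\ref{thm:ATW}. By generic smoothness, $(Y_0,D_0)\to B_0$ is logarithmically smooth over a dense open set. So there is a dense open $V\subset B_0$ over which $B'\to B_0$ and $Y'\to Y_0$ are isomorphisms of logarithmic schemes. Choose a projective birational morphism $B\to B'$, an isomorphism over $V$, such that $B$ is smooth and $E=B\setminus V$ is snc. The saturated base change of $Y'$ to $(B,E)$ is projective and logarithmically smooth over $(B,E)$. It is therefore logarithmically regular. Its logarithmic structure is trivial exactly on the part $Y^\circ_V$ of $Y^\circ$ over $V$, which is thus dense.

A logarithmically regular scheme can be resolved by logarithmic blow-ups \cite{Niz}, and blowing up boundary strata makes the boundary snc. These blow-ups are logarithmically \'etale and do not change the locus of trivial logarithmic structure. We obtain a smooth projective $Y$ with an snc divisor $D$, such that $Y\setminus D=Y^\circ_V$ and $(Y,D)\to(B,E)$ is logarithmically smooth. This gives (1), (2) and (3).

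The birational morphism $\eta\colon Y\to Y_0$ restricts to an open immersion $Y\setminus D\to Y^\circ$. So $\eta^*L_0$ and all $\eta$-exceptional divisors are supported on $D$. Let $L_1$ be an ample divisor on $Y$. Since $Y_0$ is smooth, we can form $L_1-\eta^*\eta_*L_1$, which is exceptional and $\eta$-ample. Adding a large multiple of $\eta^*L_0$ gives (4).
\end{proof}

\subsection{Smooth Varieties}

\begin{prop}\label{prop:smooth}
Let $U$ be a smooth irreducible affine $K$-variety, with finitely many invertible functions $u_i$ and regular functions $\varphi_j$. Then there are $c_j\in\Q$ and finitely many regular functions $\psi_l$ on $U$ such that the family
\[
\scrF=\bigl((u_i)_i,\ (\varphi_j-c_j)_j,\ (\psi_l)_l\bigr)
\]
is adapted to $U$.
\end{prop}

\begin{proof}
The variety and the given functions are defined over a finitely generated subfield $K_0\subset K$. Take $\pi\colon(Y,D)\to(B,E)$ as in Proposition~\ref{prop:model}, and let $D_i$ be the components of $D$. The inclusion $K_0\subset K$ defines a point $b\in B(K)$, and $U$ is the fiber of $Y\setminus D$ over $b$.

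Since $B$ is projective, $b$ has a standard part $\bar b\in B(\R)$. On a Zariski neighborhood $B_1$ of $\bar b$, choose \'etale coordinates $s=(s_1,\dots,s_e)$ such that $E\cap B_1$ is the divisor of $s_1\cdots s_e$. To do so, complete local equations for the components of $E$ through $\bar b$ by coordinates that do not vanish at $\bar b$. After changing signs we have $s_j(b)>0$ for all $j$. We also regard the $s_j$ as functions on $\pi^{-1}(B_1)$.

\smallskip
\underline{Step 1: The strata over $b$.}
For a set $I$ of indices of components of $D$, let $W_I$ be the smooth locally closed subscheme of $\pi^{-1}(B_1)$ whose points lie on $D_i$ exactly for $i\in I$. Let
\[
\Lambda_I=\{\mu\in\Z^e:\ord_{D_i}(s^\mu)=0\text{ for all }i\in I\},
\]
and let $\theta_I$ be the tuple of the functions $s^\mu$, where $\mu$ runs through a basis of $\Lambda_I$. These functions are invertible near $W_I$. By Proposition~\ref{prop:model}(2), their differentials are linearly independent in the fiber of $\Omega_Y(\log D)$ at any point of $W_I$. The differential of a local equation of $D_i$, $i\in I$, is zero in that fiber. Hence the restriction of $\theta_I$ to $W_I$ is a smooth morphism, and
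\[
W_I^*=\{y\in W_I(\C):\theta_I(y)=\st(\theta_I(b))\}
\]
is a smooth complex variety. It is empty if some entry of $\st(\theta_I(b))$ is $0$ or $\infty$.

\smallskip
\underline{Step 2: The family.}
Choose a divisor $L$ supported on $D$ such that $L$ and all $L+D_i$ are very ample. We view sections of these divisors as rational functions on $Y$. They are regular on $Y\setminus D$, hence on $U$. The $\psi_l$ will consist of a $\Q$-basis of $H^0(Y,L)$ and a $\Q$-basis of each $H^0(Y,L+D_i)$.

To each member $f$ of $\scrF$ we attach an effective divisor $H_f$. For $f=\psi_l$ it is the zero divisor of the section, for $f=\varphi_j-c_j$ it is the fiber of $\varphi_j$ over $c_j$, and for $f=u_i$ it is zero. In every case
\begin{equation}\label{eq:div}
\dv(f)-H_f\ \text{ is supported on }D.
\end{equation}
Choose the $c_j$ and the $\psi_l$ one after another. Each new $H_f$ is required to be transversal to every $W_I^*$, and to every intersection of a $W_I^*$ with some of the divisors chosen earlier. By generic smoothness and Bertini's theorem, this holds on a dense Zariski open set of complex choices. The same is true of the linear independence needed for the bases. So there are rational choices. We obtain the following property.
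\begin{enumerate}
\item[$(*)$] At each $y\in W_I^*$, the local equations of the $D_i$ with $i\in I$, the local equations of the $H_f$ through $y$, and the entries of $\theta_I$ together have linearly independent differentials.
\end{enumerate}

\smallskip
\underline{Step 3: The center of a $\sigma$-place.}
Let $(p,\lambda)$ be a $\sigma$-place, with valuation $v$, and let $m_k$ be finitely many $\sigma$-terms with $\lambda(m_k(\scrF))=0$. From now on we identify a $\sigma$-term $m$ with the function $m(\scrF)$. Since $Y$ is projective, $\lambda$ specializes the $K(p)$-point of $Y\setminus D$ given by $p$ to a point $y\in Y(\C)$. A rational function $h$ that is regular at $y$ is regular at $p$, and $\lambda(h(p))=h(y)$. Let $I=\{i:y\in D_i\}$. By Remark~\ref{rem:st} we have $\pi(y)=\bar b$ and $y\in W_I^*$. If $f(p)=0$ for a member $f$ of $\scrF$, then $y\in H_f$ by \eqref{eq:div}.

Pick $\psi$ in the basis of $H^0(Y,L)$ with $y\notin H_\psi$. The quotients of the basis elements by $\psi$ are affine coordinates at $y$ for the projective embedding given by $L$. Each of them vanishes at $p$ or is a $\sigma$-term up to sign, so its value at $y$ is real. Therefore $y\in Y(\R)$.

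For $i\in I$, pick $\psi'$ in the basis of $H^0(Y,L+D_i)$ with $y\notin H_{\psi'}$. Then $\psi/\psi'$ is a local equation of $D_i$ at $y$. By \eqref{eq:div}, multiplying $f$ by a Laurent monomial in these equations gives a local equation of $H_f$. Let $t=(t_1,\dots,t_d)$ list the equations of the $D_i$ with $i\in I$, and of those $H_f$ through $y$ for which $f(p)\ne0$. After changing signs, every $t_i$ is a $\sigma$-term, and $v(t_i)>0$. Let $t'$ list the equations of the $H_f$ for which $f(p)=0$.

Call a rational function on $Y$ a \emph{positive unit} if it is regular at $y$ with positive real value. For a member $f$ of $\scrF$, write $\sigma_f$ for the corresponding entry of $\sigma$. We claim that
\begin{equation}\label{eq:monomial}
\sigma_ff=w_f\,t^{\alpha_f}\quad(\sigma_f\ne0),\qquad s_j=w_j\,t^{\alpha_j}\quad(1\le j\le e),
\end{equation}
with positive units $w_f$, $w_j$ and exponents $\alpha_f,\alpha_j\in\Z^d$. Comparing divisors gives such expressions with $w_f$ and $w_j$ invertible at $y$. At $p$ the function $s_j$ takes the value $s_j(b)\in K_{>0}$. So $w_f(p)$ and $w_j(p)$ are values of $\sigma$-terms, and the claim follows from Definition~\ref{dfn:adapted}(2). As a consequence,
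\begin{equation}\label{eq:mk}
m_k=\kappa_k\cdot(\text{positive unit})\cdot t^{\beta_k}\qquad\text{with }\kappa_k\in K_{>0},\ \beta_k\in\Z^d .
\end{equation}
Note that $\Lambda_I$ is the lattice of linear relations among $\alpha_1,\dots,\alpha_e$.

\smallskip
\underline{Step 4: A real point.}
By amalgamation of ordered fields, there is a real closed field $K'$ that contains $K$ and $\R$ and is not archimedean. Let $v'$ be its natural valuation. Both $v$ and $v'$ extend the natural valuation of $K$. Consider the system
\[
\xi_i>0,\qquad \alpha_j\cdot\xi=v(s_j(b)),\qquad v(\kappa_k)+\beta_k\cdot\xi>0\qquad\text{for all }i,j,k.
\]
It is solved by $\xi_i=v(t_i)$. By Lemma~\ref{lem:FM} it has a solution $\xi$ in the value group of $v'$.

Choose $J\subset\{1,\dots,e\}$ such that $(\alpha_j)_{j\in J}$ is a basis of the $\Q$-span of $\alpha_1,\dots,\alpha_e$. Choose vectors $\gamma_j\in\Q^d$ with $\alpha_j\cdot\gamma_{j'}=\delta_{jj'}$ for $j,j'\in J$, and choose $\rho\in(K'_{>0})^d$ with $v'(\rho)=\xi$. Put
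\[
\tilde t_i=t_i\prod_{j\in J}w_j^{\gamma_{j,i}},\qquad
\tilde\rho_i=\rho_i\prod_{j\in J}\bigl(s_j(b)\rho^{-\alpha_j}\bigr)^{\gamma_{j,i}} .
\]
The $\tilde t_i$ are Nash functions on a neighborhood of $y$ in $Y(\R)$. We have $v'(\tilde\rho)=\xi$, and
\begin{equation}\label{eq:tilde}
\tilde t^{\,\alpha_j}=s_j,\qquad\tilde\rho^{\,\alpha_j}=s_j(b)\qquad(j\in J).
\end{equation}
By $(*)$, the Nash map $\Phi=(\tilde t,t',\theta_I)$ is a submersion at $y$. So it has a continuous semialgebraic local section through $y$, which we extend from $\R$ to $K'$. The point $(\tilde\rho,0,\theta_I(b))$ has standard part $\Phi(y)$. Hence there is $a\in Y(K')$ with standard part $y$ and
\[
\tilde t(a)=\tilde\rho,\qquad t'(a)=0,\qquad\theta_I(a)=\theta_I(b).
\]

At $a$, every positive unit is positive and has valuation zero. Thus $t_i(a)>0$ and $v'(t_i(a))=\xi_i$. In particular $a\notin D$, and $s_j(a)>0$ for all $j$. We have $s^\mu(a)=s^\mu(b)$ for $\mu\in\Lambda_I$, and by \eqref{eq:tilde} also for the standard basis vectors $\mu$ indexed by $J$. These vectors generate a subgroup of finite index in $\Z^e$. Since all $s_j(a)$ and $s_j(b)$ are positive, it follows that $s(a)=s(b)$. Both $\pi(a)$ and $b$ have standard part $\bar b$, and $s$ is injective on a neighborhood of $\bar b$ in $B(\R)$. By transfer, $\pi(a)=b$. This shows that $a\in U(K')$.

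By \eqref{eq:monomial} and $t'(a)=0$ we have $\sgn\scrF(a)=\sigma$. By \eqref{eq:mk} we have $v'(m_k(a))>0$, hence $m_k(a)<1$. These conditions are semialgebraic over $K$. By the Tarski--Seidenberg principle they are satisfied by a point of $U(K)$.
\end{proof}

\subsection{Arbitrary Varieties}

The new functions on a dense open set are chosen last, and in such a way that they do not change the family on its complement.

\begin{proof}[Proof of Theorem~\ref{thm:adapted}]
Let $\scrF_0$ be the given family. We use induction on $\dim X$. If $X$ is empty, every family is adapted. Otherwise choose a non-zero-divisor $g\in A$ such that $U=\Spec(A_g)$ is smooth and, on each connected component of $U$, each member of $\scrF_0$ is zero or invertible. Let $Z$ be the reduced zero set of $g$, so that $\dim Z<\dim X$. After replacing $g$ by a power, we have $g\epsilon\in A$ for every idempotent $\epsilon\in A_g$. These elements vanish on $Z$, since $(g\epsilon)^2=g\cdot g\epsilon$.

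By induction there are $h_1,\dots,h_r\in A$ such that the restriction of $(\scrF_0,h_1,\dots,h_r)$ to $Z$ is adapted to $Z$. Apply Proposition~\ref{prop:smooth} to each connected component of $U$. As invertible functions take $g$ and the members of $\scrF_0$ that are nonzero there, and take $\varphi_j=h_j/g$. The resulting constants form locally constant functions $c_j\colon U\to\Q$. By the choice of $g$, the product $c_jg$ lies in $A$ and vanishes on $Z$. Extend all the resulting functions $\psi_l$ by zero to $U$, and choose $\nu$ such that $g^\nu\psi_l\in gA$ for all $l$. We claim that
\[
\scrF=\bigl(\scrF_0,\ (h_j-c_jg)_j,\ g,\ (g^\nu\psi_l)_l\bigr)
\]
is adapted to $X$.

Adding zero functions to a family does not affect adaptedness. Neither does multiplying some members by powers of another, invertible, member. Indeed, after the corresponding change of $\sigma$, the $\sigma$-terms give the same functions. On $Z$, the family $\scrF$ restricts to $(\scrF_0,h_1,\dots,h_r)$ followed by zeros. On a component of $U$, it arises from the family of Proposition~\ref{prop:smooth} by these two operations. So all these restrictions are adapted. For every $\sigma$-place $(p,\lambda)$ of $X$, the point $p$ lies in $Z$ or in a component of $U$, and we find the required $K$-point there.
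\end{proof}

\section{The Fundamental Theorem in All Orthants at Once}\label{sec:fund}

\subsection{Existence of Places}

Einsiedler and Tuncel \cite{ET} characterize the ideals over $\R$ that contain a polynomial with positive coefficients, and Speyer and Williams \cite{SW} apply this to positive tropicalizations. The next lemma is a variant for arbitrary rings, which is what we need for general $K$.

\begin{lem}\label{lem:place}
Let $R$ be a commutative $\Q$-algebra. Let $G\subset R$ contain $\Q_{>0}$ and be closed under addition and multiplication, and assume $0\notin G$. Then there are a prime ideal $p$ with $p\cap G=\emptyset$ and a place $\lambda$ of its residue field such that $\lambda(g/g')\in[0,\infty]$ for all $g,g'\in G$.
\end{lem}

\begin{proof}
Replace $R$ by the nonzero ring $G^{-1}R$ and $G$ by the set of quotients $g/g'$. Then $G$ is a group of units that is closed under addition. Let
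\[
H=\{h\in R: k+h\in G\text{ and }k-h\in G\text{ for some }k\in\N\}.
\]
This is a $\Q$-subalgebra, because
\[
2(kk'\pm hh')=(k+h)(k'\pm h')+(k-h)(k'\mp h').
\]
The set $H_+=(H\cap G)\cup\{0\}$ is a subsemiring containing $\Q_{\ge0}$ with $H=H_++\Z$. The archimedean representation theorem \cite[Theorem~5.4.4]{Mar} says that such a semiring contains every element that is strictly positive under all ring homomorphisms $\chi\colon H\to\R$ with $\chi(H_+)\subset\R_{\ge0}$. Since $-1\notin H_+$, there is such a homomorphism $\chi$.

The multiplicative set $H\setminus\ker\chi$ does not contain $0$, so some prime ideal $p$ of $R$ avoids it. Then $\chi$ factors through the subring $H/(p\cap H)$ of the residue field of $p$. By Chevalley's extension theorem it extends to a place $\lambda$ with values in $\C\cup\{\infty\}$. For $g\in G$, the elements $1/(1+g)$ and $g/(1+g)$ of $G$ have sum $1$, so both lie in $H_+$. Hence $\lambda(1/(1+g))\in[0,1]$, that is, $\lambda(g)\in[0,\infty]$.
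\end{proof}

\subsection{Fundamental Theorem}

For $\Sigma\subset\{-1,0,1\}^N$ we write $\R^\Sigma=\bigcup_{\sigma\in\Sigma}\R^\sigma$.

\begin{thm}\label{thm:fund}
Let $X=\Spec(A)$ be an affine $K$-variety. Every finite family in $A$ can be extended to a family $\scrF=(f_1,\dots,f_N)$ of generators of $A$ for which there are polynomials $q_\sigma\in\fa_\scrF$, one for each $\sigma\in\{-1,0,1\}^N$, with the following property. For every set $\Sigma$ of sign vectors and $S=\{a\in X(K):\sgn\scrF(a)\in\Sigma\}$, these subsets of $\R^N$ are equal:
\begin{enumerate}
\item the real tropicalization $\Trop_{r,\scrF}(S)$;
\item the set given by the sign conditions and all tropicalized equations of $X$,
\[
\R^\Sigma\cap\bigcap_{q\in\fa_\scrF}\{\trop_r(q)=0\};
\]
\item the finite intersection
\[
\R^\Sigma\cap\bigcap_{\sigma\in\{-1,0,1\}^N}\{\trop_r(q_\sigma)=0\};
\]
\item the set given by one tropicalized equation in each orthant,
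\[
\bigcup_{\sigma\in\Sigma}\bigl(\R^\sigma\cap\{\trop_r(q_\sigma)=0\}\bigr).
\]
\end{enumerate}
Any adapted family of generators has this property. In particular, $\scrF$ can be chosen independently of the absolute value on $K$.
\end{thm}

Taking for $\Sigma$ the set of all sign vectors, we see that the $q_\sigma$, together with any generators of $\fa_\scrF$, form a real tropical basis in the sense of \cite{Tab}. It is valid on the coordinate hyperplanes as well. The theorem applies to any given semialgebraic set $S\subset X(K)$, by starting from a family that contains the functions in a description of~$S$.

\begin{proof}
Add generators of $A$ to the given family, and extend the result to an adapted family $\scrF$ by Theorem~\ref{thm:adapted}. The inclusion $(1)\subset(2)$ follows from Lemma~\ref{lem:basic}(b). The inclusions $(2)\subset(3)\subset(4)$ hold for any choice of the $q_\sigma\in\fa_\scrF$.

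\underline{$(4)\subset(1)$:}
We have $\Trop_{r,\scrF}(S)=\R^\Sigma\cap\Trop_{r,\scrF}(X(K))$. So it suffices to find, for each $\sigma$, a polynomial $q_\sigma\in\fa_\scrF$ with $\trop_r(q_\sigma)>0$ on
\[
\Theta=\R^\sigma\setminus\Trop_{r,\scrF}(X(K)).
\]
If $\Theta$ is empty we take $q_\sigma=0$. Otherwise let
\[
G=\{q\in K[T_1,\dots,T_N]:\trop_r(q)(z)>0\text{ for all }z\in\Theta\},
\]
and suppose for a contradiction that $G\cap\fa_\scrF=\emptyset$.

By Lemma~\ref{lem:basic}(a), $G$ is closed under addition and multiplication. It contains all $\sigma$-terms with nonnegative exponents. It is also stable under adding multiples of the $T_j$ with $\sigma_j=0$, since their terms have value zero on $\R^\sigma$. As $\scrF$ generates $A$, it follows that the image of $G$ in $A/(f_j:\sigma_j=0)$ does not contain $0$. Lemma~\ref{lem:place} gives a point $p\in X$ and a place $\lambda$ of $K(p)$. Every $\sigma$-term is a quotient of two elements of $G$, so $(p,\lambda)$ is a $\sigma$-place.

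Apply Theorem~\ref{thm:one} to $\scrF(X(K))\subset K^N$ and $\sigma$. Write the resulting polynomial as $P-Q$, where $P$ and $Q$ are sums of $\sigma$-terms with no exponent in common. Then
\begin{equation}\label{eq:PQ}
P>Q\ \text{ on }\scrF(X(K))^\sigma,\qquad\|P\|_z<\|Q\|_z\ \text{ for all }z\in\Theta .
\end{equation}
Let $m_1,\dots,m_l$ be the terms of $P$. For all $k$ and all $c\in\N$, the second part of \eqref{eq:PQ} gives $Q-cm_k\in G$. So $\lambda((Q/m_k)(\scrF)-c)\in[0,\infty]$ for all $c$, which forces $\lambda((Q/m_k)(\scrF))=\infty$. Hence $Q$ has a term $m_k'$ with $\lambda((m_k/m_k')(\scrF))=0$.

We apply adaptedness to the $\sigma$-terms $l\,m_k/m_k'$. It yields $a\in X(K)$ with $\sgn\scrF(a)=\sigma$, such that $l\,m_k<m_k'\le Q$ at $\scrF(a)$ for all $k$. Therefore $P\le Q$ at $\scrF(a)$, and this also holds if $l=0$. This contradicts the first part of \eqref{eq:PQ}.
\end{proof}

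We can now say exactly when the splitting into orthants in \eqref{eq:JSY} can be removed by adding coordinates.

\begin{cor}\label{cor:basic}
For a semialgebraic set $S\subset X(K)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $S$ is basic closed.
\item[(b)] Every finite family in $A$ can be extended to a finite family $\scrF$ such that
\[
\Trop_{r,\scrF}(S)=\bigcap_{i=1}^k\{\trop_r(q_i)\ge0\}
\]
for finitely many polynomials $q_i$ that are nonnegative on $\scrF(S)$.
\end{enumerate}
In this case each $q_i$ can be taken to be a variable or an element of $\fa_\scrF$.
\end{cor}

\begin{proof}
Let $S=\{g_1\ge0,\dots,g_r\ge0\}$. Add the $g_j$ to the given family and apply Theorem~\ref{thm:fund}. By description (3), the polynomials $\pm q_\sigma$ and the variables corresponding to the $g_j$ satisfy (b).

Conversely, apply (b) to the functions in a description of $S$. Then $S$ is given by a condition $\sgn\scrF\in\Sigma$, and $\Trop_{r,\scrF}(S)\subset\R^\Sigma$. Let $a\in X(K)$ satisfy $q_i(\scrF(a))\ge0$ for all $i$. By Lemma~\ref{lem:basic}(b), $\trop_r(\scrF(a))$ lies in $\Trop_{r,\scrF}(S)$. Hence $\sgn\scrF(a)\in\Sigma$ and $a\in S$. So $S$ is defined by the inequalities $q_i(\scrF)\ge0$.
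\end{proof}

\begin{rem}
For $S\subset K^n$, the limit theorem of \cite[\S6.3]{JSY} identifies $S_r^{\mathrm{an}}$ with the inverse limit of all $\Trop_{r,\scrF}(S)$. The families of Theorem~\ref{thm:fund} that contain a description of $S$ are cofinal. So $S_r^{\mathrm{an}}$ is an inverse limit of the finitely described sets (3), and it maps onto each of them.
\end{rem}

\begin{rem}
Suppose that the absolute value is nontrivial and its residue field is archimedean, as for the real Puiseux series. Then $-\log|\cdot|$ is the natural valuation of $K$, and adaptedness is also \emph{necessary} for a real tropical basis.

Indeed, assume $\Trop_{r,\scrF}(X(K))=\bigcap_i\{\trop_r(q_i)=0\}$ for finitely many $q_i\in\fa_\scrF$. Let $(p,\lambda)$ and the $m_k$ be as in Definition~\ref{dfn:adapted}, and let $v$ be the valuation of $\lambda$. In each $q_i$, set $T_j=0$ whenever $\sigma_j=0$. Since $q_i(\scrF)$ vanishes at $p$, either nothing remains, or the terms of least valuation at $p$ include both a $\sigma$-term and the negative of one. Recording which terms have least valuation, together with $v(m_k(\scrF))>0$, gives a linear system satisfied by the $v(f_j)$ with $\sigma_j\ne0$. By Lemma~\ref{lem:FM} it has a real solution. This gives a point of $\Trop_{r,\scrF}(X(K))\cap\R^\sigma$ at which all $m_k$ have value less than $1$. So the required point exists in $X(M)$, and by transfer in $X(K)$.
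\end{rem}

The set in \cite[Remark~6.11]{JSY} is the complement of an orthant, which is not basic closed. The next two examples show that, in a fixed embedding, the orthants must be separated even for basic closed sets and for algebraic sets. So the extension of the family cannot be omitted from Theorem~\ref{thm:fund} or from Corollary~\ref{cor:basic}.

\begin{example}\label{ex:plane}
The inequalities
\[
-(y-1)^2(y+1)(y+2)\ge0,\qquad(y-1)^2(1+x^2)+x\ge0
\]
define $S=(K\times[-2,-1])\cup(K_{\ge0}\times\{1\})$. We have
\[
\Trop_r(S)=(\R\times\{-1\})\cup(\R_{\ge0}\times\{1\}).
\]
We claim that $(-1,1)$ nevertheless lies in $\{\trop_r(f)\ge0\}$ for every $f$ that is nonnegative on $S$.

Suppose not. By Lemma~\ref{lem:basic}(c) there is $r>0$ such that $\trop_r(f)(-r,1)<0$ and all dominant terms at $(-r,1)$ have the same degree $k$ in $x$. Since $(r,1)\in\Trop_r(S)$, the number $k$ is odd. Let $f_k(y)$ be the coefficient of $x^k$ in $f$. For all but finitely many $y_0\in\Q$, the number $|f_k(y_0)|$ is the largest absolute value of a coefficient of $f_k$. Choose such a $y_0$ in $[-2,-1]$, and choose $a\in M$ with $|a|=r$. Then $f(\pm a,y_0)$ has the sign of $\pm a^kf_k(y_0)$. So $f$ takes a negative value on $S_M$, a contradiction.
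\qed
\end{example}

\begin{example}\label{ex:surface}
Let $X\subset\A^3$ be defined by
\[
\bigl(x-(z-1)^2\bigr)\bigl(y-(z-2)^2\bigr)=0 .
\]
For $0<r,r'<1$, three of the four points $(\pm r,\pm r',1)$ lie in $\Trop_r(X(K))$, and $(-r,-r',1)$ does not. Suppose that $\trop_r(f)(-r,-r',1)<0$. After perturbing $r$ and $r'$, all dominant terms have the same degrees $k$ in $x$ and $k'$ in $y$. The character $(\epsilon,\epsilon')\mapsto\epsilon^k(\epsilon')^{k'}$ of $\{\pm1\}^2$ has a nontrivial kernel. So, as in \cite[Remark~6.11]{JSY}, $\trop_r(f)$ is negative at one of the other three points. Hence no inequality that is valid on $X(K)$ excludes the fourth point.
\qed
\end{example}

\end{document}
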